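\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\numberwithin{equation}{section}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{corollary}[equation]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}

\newcommand{\mumu}{\boldsymbol{\mu}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\FF}{\mathbf{F}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\II}{\mathcal{I}}
\newcommand{\MM}{\mathcal{M}}
\newcommand{\Alt}{\mathfrak{A}}
\newcommand{\Sym}{\mathfrak{S}}
\newcommand{\PGL}{\mathrm{PGL}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\Pic}{\mathrm{Pic}}
\newcommand{\Bir}{\mathrm{Bir}}
\newcommand{\mult}{\mathrm{mult}}

\title{Primitive collineation groups and forms of small degree}
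\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short computer-free proof of the Cheltsov--Shramov classification of
finite groups $G\subset\PGL_4(\CC)$ for which $\PP^3$ is $G$-birationally rigid.
\end{abstract}

\maketitle

We work over $\CC$. Curves are reduced, but may be reducible.

\section{Introduction}
\label{section:intro}

Finite groups of collineations of $\PP^3$ were classified by Blichfeldt more
than a century ago \cite{Bl}. They are sorted by the linear configurations that
they preserve. A finite subgroup $G\subset\PGL_4(\CC)$ is \emph{intransitive} if
it has a fixed point or an invariant line. Any other finite subgroup is
\emph{imprimitive} if it preserves a pair of skew lines or a set of four points,
and is \emph{primitive} if it does not.

This division also governs the position of $G$ in the Cremona group. As in
\cite{CS16}, a \emph{$G$-map} is a rational map that is equivariant up to an
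automorphism of $G$. Thus the group $\Bir^G(\PP^3)$ of birational $G$-maps of
$\PP^3$ to itself is the normalizer of $G$ in $\Bir(\PP^3)$. One calls $\PP^3$
\emph{$G$-birationally rigid} if every $G$-Mori fibre space that is
$G$-birational to $\PP^3$ is $G$-isomorphic to it. Rigidity fails if there is a
dominant $G$-map from $\PP^3$ to a curve or a surface with rational general
fibre. It also fails if $\PP^3$ is $G$-birational to a different terminal Fano
threefold whose invariant class group has rank one.

The purpose of this paper is to give a simple proof of the following result.

\begin{theorem}[Cheltsov--Shramov \cite{CS19}]
\label{theorem:main}
For a finite subgroup $G\subset\PGL_4(\CC)$, the following are equivalent:
\begin{itemize}
\item $\PP^3$ is $G$-birationally rigid;
\item $G$ is primitive, $G\not\cong\Alt_5$ and $G\not\cong\Sym_5$.
\end{itemize}
\end{theorem}

The corresponding problem for $\PP^2$ was solved by Sakovics \cite{Sa}, and
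higher dimensions are studied in \cite{CMS}. The only proof of
Theorem~\ref{theorem:main} that we know of occupies three papers. The groups
$\mathrm{PSL}_2(\FF_7)$ and $\Alt_6$ are treated in \cite{CS12} and \cite{CS14}
by means of minimal log canonical centres and Kawamata's subadjunction. The
remaining groups are treated in \cite{CS19}. That paper determines, partly by
computer, the short orbits and all invariant curves of degree at most $15$ for
two solvable groups.

We use no result of these three papers. Our proof needs neither coordinates of
orbits, nor subadjunction, nor the classification of extremal contractions. It
also does not need to decide whether any of the curves that it meets exist.

Here is the plan. The non-rigid cases are settled by direct constructions. By
Blichfeldt's list, every other group contains a primitive subgroup of order
$80$, $144$, $168$ or $360$. By the Noether--Fano inequality, we have to control
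the non-canonical centres of $(\PP^3,\frac4n\MM)$, where $\MM$ is an invariant
mobile linear system of degree $n$. We do this in three steps, which apply to
the four groups and to all their overgroups.
\begin{itemize}
\item \emph{Points.} If an orbit imposes at least $16$ conditions on cubics,
then some $16$ of its points are cut out by quartics. This contradicts the
$4n^2$-inequality. Otherwise the cubics through the orbit have no base curves,
and the same inequality leaves only orbits of length $8$. These are excluded
using quadrics.
\item \emph{Curves of degree at least $12$.} Nadel vanishing relates the numbers
of quartics and of quintics through such a curve. The relation is incompatible
with the dimensions of the representations of the group.
\item \emph{Curves of degree at most $11$.} Only three kinds of curves can be
centres, and each is untwisted by a Cremona transformation. For two of them the
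transformation is a visible involution of an anticanonical model.
\end{itemize}

Several ingredients come from earlier work. The idea of applying Nadel vanishing
to twice the Noether--Fano boundary is due to Cheltsov and Shramov
\cite{CS14,CS12}. The non-rigid models all appear in \cite[\S2]{CS19}. So do, in
later sections of \cite{CS19}, the use of Heisenberg invariant quartics, of an
invariant $K3$ surface with invariant Picard rank one, and of surfaces through
an orbit. The three Cremona transformations are also known. The first is the
classical cubo-cubic transformation, used in \cite{CS12}. The second is
constructed in \cite{CS19}, cf.\ \cite{BL}. The third is due to Todd \cite{To},
and is used in \cite{CS14}. The finer classification of super-rigid actions
given in \cite{CS19} is not part of Theorem~\ref{theorem:main}, and we do not
reprove it.

\smallskip

The paper is organized as follows. Section~\ref{section:non-rigidity} deals with
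the non-rigid cases. Section~\ref{section:groups} introduces the four groups and
states what we need to know about them. This is proved in
Sections~\ref{section:solvable} and~\ref{section:simple}. The Cremona
transformations are constructed in Section~\ref{section:Cremona}, and the proof
is completed in Section~\ref{section:rigidity}.

\smallskip

We write $\PP^3=\PP(V)$ with $V=\CC^4$, and $\mumu_r$ for a cyclic group of
order $r$. A curve is \emph{$G$-irreducible} if $G$ permutes its components
transitively. For $Z\subset\PP^3$, the space of forms of degree $k$ vanishing on
$Z$ is $I_k(Z)$. On a blow up of $\PP^3$, the pull-back of a plane is denoted by
$H$. We use three classical facts without further reference.
\begin{itemize}
\item (Castelnuovo) An irreducible non-planar curve of degree $d$ in $\PP^3$ has
arithmetic genus at most $(d-2)^2/4$.
\item (Hurwitz) A smooth irreducible curve of genus $g\geqslant2$ has at most
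$84(g-1)$ automorphisms.
\item (Castelnuovo--Mumford) If $\dim Z\leqslant1$, $k\geqslant1$ and
$H^1(\II_Z(k-1))=H^1(\OO_Z(k-2))=0$, then $\II_Z(k)$ is globally generated.
\end{itemize}

\section{Birational non-rigidity}
\label{section:non-rigidity}

In this section $G$ is a finite subgroup of $\PGL_4(\CC)$.

\begin{lemma}
\label{lemma:non-primitive}
If $G$ is not primitive, then $\PP^3$ is not $G$-birationally rigid.
\end{lemma}

\begin{proof}
A fixed point, an invariant line and an invariant pair of skew lines give
$G$-maps to $\PP^2$, $\PP^1$ and $\PP^1\times\PP^1$, respectively, with linear
fibres. Suppose that there is none of these. Then $G$ preserves four points that
span $\PP^3$. So it lies in the normalizer $\mathbb{T}\rtimes\Sym_4$ of the
diagonal torus, and it is transitive on the three pairs of opposite edges of the
coordinate tetrahedron.

The cocharacter lattice of $\mathbb{T}$ is $N=\ZZ^4/\ZZ(e_1+e_2+e_3+e_4)$. Put
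$v_i=e_i+e_4$ for $i=1,2,3$. The six vectors $\pm v_i$ are the vectors
$e_j+e_k$ with $j\ne k$, and $\Sym_4$ permutes the three pairs $\pm v_i$ as it
permutes the pairs of opposite edges. The lattice $N$ is generated by the $v_i$
and $e_4=\frac12(v_1+v_2+v_3)$. Hence the eight cones
$\langle\pm v_1,\pm v_2,\pm v_3\rangle$ define a toric Fano threefold
$Y=(\PP^1)^3/\mumu_2$, whose singularities are eight terminal points of type
$\frac12(1,1,1)$. The group $\mathbb{T}\rtimes\Sym_4$ acts on $Y$, and $Y$ is
$G$-birational to $\PP^3$. The space $\mathrm{Cl}(Y)\otimes\mathbb{Q}$ is the
permutation module on the three pairs, so $\mathrm{Cl}(Y)^G$ has rank one.
\end{proof}

\begin{proposition}
\label{proposition:two-cubics}
Suppose that $G\cong\Sym_5$, and that its subgroup $\Alt_5$ acts through the
symmetric cube of a two-dimensional representation of $\SL_2(\FF_5)$. Then there
is a dominant $G$-map from $\PP^3$ to a surface with rational general fibre.
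\end{proposition}

\begin{proof}
The group $\Alt_5$ preserves a twisted cubic $C_1$. Since $\Sym_5$ does not act
faithfully on $\PP^1$, the odd elements interchange $C_1$ with another twisted
cubic $C_2$. These curves are disjoint: they have at most six common points,
while $\Alt_5$-orbits on $C_1$ have length at least $12$.

Let $X$ be the blow up of $C_1\cup C_2$, with exceptional surfaces $E_1$ and
$E_2$. The system $|2H-E_i|$ defines a morphism $X\to\PP^2$ whose fibres are the
chords of $C_i$. Only one chord of $C_1$ passes through each point of $C_2$, so
the chords of $C_1$ and $C_2$ through a general point are distinct. Thus
$$
\alpha\colon X\to\PP^2\times\PP^2\subset\PP^8
$$
is birational onto its image, and $\alpha^*\OO(1)\sim-K_X$. Put
$L_1=5H-2E_1-E_2$ and $L_2=5H-E_1-2E_2$. From $H\cdot E_i^2=-3$ and $E_i^3=-10$
we get
\begin{gather*}
K_X^2\cdot L_i=8,\qquad K_X^2\cdot H=10,\qquad K_X^2\cdot E_i=14,\\
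-K_X\cdot L_i^2=0,\qquad -K_X\cdot L_1\cdot L_2=2.
\end{gather*}
Since $-K_X$ is nef, none of $L_1-H$, $L_1-E_1$, $L_1-E_2$ is effective.

The conormal bundle of a twisted cubic is $\OO_{\PP^1}(-5)^{\oplus2}$. So being
singular along $C_1$ imposes at most $16+22$ conditions on quintics, and
containing $C_2$ imposes at most $16$. Hence $h^0(L_1)\geqslant56-54=2$.

The system $|L_1|$ has no fixed part. Indeed, a fixed part cannot contain $E_1$
or $E_2$, so it would come from an $\Alt_5$-invariant surface of degree at most
$5$. The degree is even, because $\SL_2(\FF_5)$ is perfect and its centre acts
non-trivially on forms of odd degree. It is not $2$, because $V$ is irreducible
and symplectic. If it were $4$, then $L_1-H$ would be effective.

As $-K_X\cdot L_1^2=0$, two general members of $|L_1|$ meet only in curves
contracted by $\alpha$. So $|L_1|$ is composed of a pencil. Since $L_1$ is not
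divisible in $\Pic(X)$, the system $|L_1|$ is itself a pencil with irreducible
general member. Odd elements of $G$ interchange it with $|L_2|$. The two pencils
define a dominant $G$-map to $\PP^1\times\PP^1$. Since
$-K_X\cdot L_1\cdot L_2=2$, every component of a general fibre is mapped by
$\alpha$ birationally onto a line or a conic. It remains to take the Stein
factorization of an equivariant resolution of this map.
\end{proof}

\begin{corollary}
\label{corollary:A5-S5}
If $G\cong\Alt_5$ or $G\cong\Sym_5$, then $\PP^3$ is not $G$-birationally rigid.
\end{corollary}

\begin{proof}
We may assume that $G$ is primitive. Then $\Alt_5$ acts irreducibly, since
otherwise $G\cong\Sym_5$ would preserve a pair of skew lines by Clifford's
theorem. There are two irreducible projective representations of $\Alt_5$ of
dimension four.

In the standard one, each of the five subgroups $\Alt_4$ has a unique fixed
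point. These points are in general position and form a $G$-invariant set. A
general point of $\PP^3$ lies on a unique twisted cubic through them, so these
cubics are the fibres of a $G$-map to a surface.

The other representation is the symmetric cube. If $G\cong\Alt_5$, then the
chords of the invariant twisted cubic are the fibres of a $G$-map to $\PP^2$. If
$G\cong\Sym_5$, then Proposition~\ref{proposition:two-cubics} applies.
\end{proof}

\section{Four primitive groups}
\label{section:groups}

Let $\HH\cong\mumu_2^4$ be the subgroup of $\PGL_4(\CC)$ generated by the even
sign changes and the double transpositions of the coordinates $x,y,z,w$. We need
the following part of Blichfeldt's classification.

\begin{theorem}[{\cite[Chapter~VII]{Bl}}]
\label{theorem:Blichfeldt}
Up to conjugation, a finite primitive subgroup of $\PGL_4(\CC)$ other than
$\Alt_5$ and $\Sym_5$ contains one of the primitive groups
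$$
G_{80}=\HH\rtimes\mumu_5,\quad G_{144}=\HH\rtimes\mumu_3^2,\quad
G_{168}\cong\mathrm{PSL}_2(\FF_7),\quad G_{360}\cong\Alt_6.
$$
The last two come from irreducible four-dimensional representations of
$\SL_2(\FF_7)$ and $\SL_2(\FF_9)$.
\end{theorem}

From now on $\Gamma$ is one of these four groups, and $\widehat\Gamma$ is its
preimage in $\SL_4(\CC)$. Scalars in $\SL_4(\CC)$ act trivially on quartic
forms, so $\Gamma$ acts linearly on them.

Call a representation of $\widehat\Gamma$ \emph{odd} if the matrix $-1$ acts on
it as $-1$. If $k$ is odd and $Z$ is $\Gamma$-invariant, then $I_k(Z)$ and
$H^i(\OO_Z(k))$ are odd. The dimension of an odd representation is
\begin{equation}
\label{equation:odd}
\begin{cases}
\text{a multiple of $4$}&\text{for $G_{80}$ and $G_{144}$},\\
\text{a sum of terms equal to $4$, $6$ or $8$}&\text{for $G_{168}$},\\
\text{a sum of terms equal to $4$, $8$ or $10$}&\text{for $G_{360}$}.
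\end{cases}
\end{equation}
In the first case, restrict to the extraspecial group of order $32$ that covers
$\HH$. In the other two, restrict to $\SL_2(\FF_7)$ or $\SL_2(\FF_9)$ and see
\cite{Atlas}. In particular, there are no $\Gamma$-invariant surfaces of odd
degree.

\begin{lemma}
\label{lemma:irreducible}
Let $C$ be an irreducible $\Gamma$-invariant curve of degree $d$ and geometric
genus $g$.
\begin{itemize}
\item[(i)] The action of $\Gamma$ on $C$ is faithful, and $g\geqslant2$.
\item[(ii)] The number $d+1-g$ is even. It is divisible by $4$ if
$\HH\subset\Gamma$.
\item[(iii)] If $\Gamma$ is $G_{144}$ or $G_{360}$, then $d$ is divisible by $3$.
\item[(iv)] If $d\in\{8,9\}$ and $I_2(C)=0$, then $I_3(C)=0$ and
$g\leqslant3d-19$.
\end{itemize}
\end{lemma}

\begin{proof}
Let $\widetilde C$ be the normalization of $C$. The curve $C$ spans $\PP^3$, so
the action is faithful. None of the groups $\mumu_2^4$, $\mathrm{PSL}_2(\FF_7)$,
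$\Alt_6$ acts faithfully on a rational or an elliptic curve. This gives (i).
Assertion (ii) follows from \eqref{equation:odd}, because
$d+1-g=\chi(\OO_{\widetilde C}(1))$.

In (iii), a subgroup $\mumu_3^2\subset\Gamma$ has abelian preimage in
$\widehat\Gamma$, so it preserves a plane. This plane cuts out an invariant
divisor of degree $d$ on $\widetilde C$. Stabilizers of points of $\widetilde C$
are cyclic, so all $\mumu_3^2$-orbits on $\widetilde C$ have length $3$ or $9$.

In (iv), a general plane section of $C$ contains seven points, no three of which
are collinear. They impose independent conditions on plane cubics. Since
$I_2(C)=0$, we get $\dim I_3(C)\leqslant3$, so $I_3(C)=0$ by
\eqref{equation:odd}. We have $g\leqslant12$ by Castelnuovo's bound, so
$\OO_{\widetilde C}(3)$ is non-special. Thus
$20\leqslant h^0(\OO_{\widetilde C}(3))=3d+1-g$.
\end{proof}

\begin{definition}
A curve $C\subset\PP^3$ is \emph{of quadric type} if some smooth quadric has a
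ruling whose general line meets $C$ in at least four points.
\end{definition}

Such a curve has degree at least $4$. Every cubic containing it contains the
quadric, so $\dim I_3(C)\leqslant4$.

\begin{definition}
\label{definition:special}
A $\Gamma$-irreducible curve $C$ is \emph{special} in the following cases:
\begin{itemize}
\item[(a)] $\Gamma=G_{168}$, and $C$ is a smooth irreducible curve of degree $6$
and genus $3$ with $I_2(C)=0$;
\item[(b)] $\Gamma=G_{80}$, and $C$ is a smooth irreducible curve of degree $8$
and genus $5$ with $I_3(C)=0$;
\item[(c)] $\Gamma=G_{360}$, and $C$ is a union of six disjoint lines.
\end{itemize}
\end{definition}

The next two sections prove the following result.

\begin{proposition}
\label{proposition:groups}
For each of the four groups $\Gamma$, the following holds.
\begin{itemize}
\item[(i)] Every $\Gamma$-orbit in $\PP^3$ has either exactly $8$ or at least
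$12$ points.
\item[(ii)] Every $\Gamma$-irreducible curve of degree at most $11$ is special
or of quadric type.
\item[(iii)] Let $C$ be a $\Gamma$-invariant curve of degree $d$ that is not of
quadric type, where $12\leqslant d\leqslant15$. Then one cannot have both
\begin{equation}
\label{equation:forbidden}
\dim I_4(C)\leqslant4\quad\text{and}\quad\dim I_5(C)=\dim I_4(C)+21-d.
\end{equation}
\end{itemize}
\end{proposition}

\section{The groups of order $80$ and $144$}
\label{section:solvable}

Let $\Gamma$ be $G_{80}$ or $G_{144}$. The commutator of lifts to $\SL_4(\CC)$
is a non-degenerate $\Gamma$-invariant alternating form on $\HH\cong\FF_2^4$.
Each non-trivial element of $\HH$ has two skew lines of fixed points, and every
element not orthogonal to it interchanges these lines. Let $K\subset\HH$ be a
non-trivial subgroup.
\begin{itemize}
\item[(H1)] If $K$ is isotropic, then its preimage is abelian, and its fixed
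locus is a pair of skew lines or a set of four points. Since $\Gamma$ is
primitive, $K$ is not normal in $\Gamma$.
\item[(H2)] If $|K|=4$ and $K$ is not isotropic, then $V=\CC^2\otimes\CC^2$,
where $K$ acts irreducibly on the first factor and trivially on the second. So
$K$ has no invariant planes, and the $K$-invariant lines form one ruling of the
Segre quadric. The fixed lines of two generators of $K$ are four distinct lines
of the other ruling.
\end{itemize}

The next lemma is classical, see for instance \cite{DG}. The image of the
morphism in it is the Igusa quartic.

\begin{lemma}
\label{lemma:Igusa}
The space of $\HH$-invariant quartic forms has dimension $5$. It defines a
morphism $\theta\colon\PP^3\to\PP^4$ whose non-empty fibres are the
$\HH$-orbits.
\end{lemma}

\begin{proof}
The invariants of the even sign changes are generated by $t=xyzw$ and
\begin{align*}
a&=x^2+y^2+z^2+w^2,& b&=x^2+y^2-z^2-w^2,\\
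c&=x^2-y^2+z^2-w^2,& e&=x^2-y^2-z^2+w^2.
\end{align*}
The double transpositions and the scalar $\sqrt{-1}$ fix $t$ and generate the
even sign changes of $a,b,c,e$. So the ring of invariants of the preimage of
$\HH$ is generated by $t,a^2,b^2,c^2,e^2$ and $abce$. The last generator is
redundant, because $256t^2=(a^2+b^2-c^2-e^2)^2-4(ab-ce)^2$.
\end{proof}

\begin{lemma}
\label{lemma:solvable-curves}
Let $C$ be a $\Gamma$-invariant curve of degree $d\leqslant15$ that is not of
quadric type. Then $C$ is $\HH$-irreducible, $d\in\{8,12\}$, and $\theta(C)$ is
an irreducible curve of degree $d/4$.
\end{lemma}

\begin{proof}
Suppose that a non-trivial $h\in\HH$ fixes a component of $C$ pointwise. Then
$C$ contains both fixed lines of every $\Gamma$-conjugate of $h$. These
conjugates generate a normal subgroup, so two of them are not orthogonal by
(H1). Then $C$ is of quadric type by (H2), a contradiction.

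Thus $\HH$ acts freely on a dense open subset of $C$. For an $\HH$-irreducible
curve $Z\subset C$, Lemma~\ref{lemma:Igusa} gives $4\deg Z=16\deg\theta(Z)$. It
remains to exclude $\deg Z=4$.

In this case $Z$ has one, two or four components. The group $\HH$ acts
irreducibly on $V$, so it does not preserve a set of one or two planes. It does
not act faithfully on an irreducible non-planar quartic, whose genus is at most
one. Hence $Z$ consists of four lines. Their common stabilizer
$K\cong\mumu_2^2$ acts faithfully on each of them, and therefore without fixed
points. So $K$ is not isotropic, and $Z$ is of quadric type by (H2). This is
again a contradiction.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{proposition:groups} for $G_{80}$ and
$G_{144}$]
(i) If $\Sigma$ is an orbit, then $H^0(\OO_\Sigma(1))$ is an odd representation,
so $|\Sigma|$ is divisible by $4$. It is not $4$, since $\Gamma$ is primitive.

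(ii) Let $C$ be a $\Gamma$-irreducible curve of degree at most $11$ that is not
of quadric type. By Lemma~\ref{lemma:solvable-curves}, it is $\HH$-irreducible
of degree $8$. All its components have the same stabilizer $K$ in $\HH$, which
is non-trivial and normal in $\Gamma$. By (H1), we have $K\cap K^\perp=1$, so
$|K|$ is $4$ or $16$. If $|K|=4$, then the components are conics in
$K$-invariant planes, contrary to (H2). So $C$ is irreducible, and
$\Gamma=G_{80}$ by Lemma~\ref{lemma:irreducible}(iii).

A quadric containing $C$ would be unique, hence invariant, hence smooth. Then
$C$ would be of quadric type, because its bidegree adds up to $8$. So
$I_2(C)=0$. By Lemma~\ref{lemma:irreducible}, we have $I_3(C)=0$,
$2\leqslant g\leqslant5$ and $g\equiv1\pmod4$, so that $g=5$. The arithmetic
genus is at most $9$, so $C$ has at most four singular points. By (i), it has
none.

(iii) Suppose that \eqref{equation:forbidden} holds. By
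Lemma~\ref{lemma:solvable-curves}, we have $d=12$. Then $\dim I_4(C)+9$ is
divisible by $4$, so $\dim I_4(C)=3$. The $\HH$-invariant part of $I_4(C)$ is
the space of linear forms vanishing on the irreducible cubic curve
$\theta(C)\subset\PP^4$, so its dimension is $1$ or $2$. Hence exactly one or
two non-trivial characters of $\HH$ occur in $I_4(C)$. The group $\Gamma/\HH$
has odd order, so it fixes each of them. Via the alternating form, a fixed
character gives a normal subgroup of order $2$. This contradicts (H1).
\end{proof}

\section{The groups of order $168$ and $360$}
\label{section:simple}

Let $\Gamma$ be $G_{168}$ or $G_{360}$. We use the following data from
\cite{Atlas}. The proper subgroups of index at most $18$ are
\begin{align*}
&\Sym_4,\ \mumu_7\rtimes\mumu_3,\ \Alt_4\subset G_{168},
&&\text{of index $7$, $8$, $14$};\\
&\Alt_5,\ \mumu_3^2\rtimes\mumu_4,\ \Sym_4\subset G_{360},
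&&\text{of index $6$, $10$, $15$}.
\end{align*}
The non-trivial irreducible representations of $G_{168}$ have dimensions $3$,
$6$, $7$, $8$, and those of $G_{360}$ have dimensions $5$, $8$, $9$, $10$. The
second column of the next table records the eigenvalues on $V$ of a suitable
lift $\hat g$ of an element $g\in\Gamma$. The third is the trace of $g$ on
quartic forms, that is, the coefficient of $t^4$ in $1/\det(1-t\hat g)$. The
last two columns count such elements.
$$
\begin{array}{c|c|c|c|c}
\text{order}&\det(1-t\hat g)&\text{trace}&G_{168}&G_{360}\\\hline
1&(1-t)^4&35&1&1\\
2&(1+t^2)^2&3&21&45\\
3&(1-t)(1-t^3)&2&56&40\\
3&(1+t+t^2)^2&-4&0&40\\
4&1+t^4&-1&42&90\\
5&\text{divides }1-t^5&0&0&144\\
7&\text{divides }1-t^7&0&48&0
\end{array}
$$

\begin{lemma}
\label{lemma:simple-basic}
The following assertions hold.
\begin{itemize}
\item[(i)] There are no $\Gamma$-invariant surfaces of degree at most $3$.
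\item[(ii)] The group $G_{360}$ has no invariant quartic. The group $G_{168}$
has exactly one, and has no irreducible three-dimensional subrepresentation in
the quartic forms.
\item[(iii)] The subgroup $\mumu_3^2\rtimes\mumu_4\subset G_{360}$ acts
irreducibly on $V$.
\item[(iv)] If an orbit has at most $18$ points, then $\Gamma=G_{168}$, the
orbit has $8$ points, and their stabilizers are $\mumu_7\rtimes\mumu_3$.
\end{itemize}
\end{lemma}

\begin{proof}
Odd degrees have already been excluded. An invariant quadric would be smooth,
and the simple group $\Gamma$ would embed in $\PGL_2(\CC)$. This gives (i).

Since $\Gamma$ is perfect, invariant quartics are given by invariant forms. The
average of the traces in the table is $0$ for $G_{360}$ and $1$ for $G_{168}$.
The three-dimensional characters of $G_{168}$ take the values $3,-1,0,1$ on
elements of order $1,2,3,4$, so their multiplicity is $(105-63-42)/168=0$. This
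gives (ii).

The group $\mumu_3^2$ has four elements of trace $1$ on $V$ and four of trace
$-2$, so it has no invariant vectors. Its non-trivial characters are permuted
freely by $\mumu_4$. This gives (iii).

The preimage of a subgroup $\mumu_2^2$ in $\SL_2(\FF_7)$ or $\SL_2(\FF_9)$ is
the quaternion group, so $\mumu_2^2$ has no fixed points in $\PP^3$. Now (iv)
follows from (iii) and the list of subgroups.
\end{proof}

Let $S$ be the $G_{168}$-invariant quartic surface, which was studied by Edge
\cite{Ed}.

\begin{lemma}
\label{lemma:S-smooth}
The surface $S$ is smooth.
\end{lemma}

\begin{proof}
The group $G_{168}$ has no proper subgroups of index less than $7$. So $S$ is
irreducible and reduced by Lemma~\ref{lemma:simple-basic}(i). If $S$ were
singular along a curve, this curve would have degree at most $3$. Its components
would be invariant and of genus at most one, contrary to
Lemma~\ref{lemma:irreducible}(i).

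Thus $S$ meets two general polar cubics in a finite scheme of length $36$. A
singular point of multiplicity $k$ contributes at least $k(k-1)^2$ to this
length, so there are at most $18$ such points. By
Lemma~\ref{lemma:simple-basic}(iv), a singular point has stabilizer
$\mumu_7\rtimes\mumu_3$. This group acts faithfully on the tangent space to
$\PP^3$, so the weights of $\mumu_7$ are $\pm(1,2,4)$, and there are no
semi-invariant quadratic forms. Hence $k\geqslant3$, and the eight points of the
orbit contribute at least $96$, which is too much.
\end{proof}

\begin{lemma}
\label{lemma:168-curves}
Let $C$ be a $G_{168}$-invariant curve of degree $d\leqslant15$. Then no
component of $C$ lies on $S$, and $d\in\{6,12,14\}$.
\end{lemma}

\begin{proof}
The perfect group $G_{168}$ acts symplectically on the $K3$ surface $S$.
Symplectic automorphisms of order $2,3,4,7$ have $8,6,4,3$ fixed points,
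respectively \cite{Ni,Mu}. By the Lefschetz formula, the invariant part of
$H^*(S,\CC)$ has dimension
$$
\tfrac{1}{168}\big(24+21\cdot8+56\cdot6+42\cdot4+48\cdot3\big)=5.
$$
It contains $H^0$, $H^4$, $H^{2,0}$ and $H^{0,2}$, so $\Pic(S)^{G_{168}}$ has
rank one. This lattice is even, so it is generated by the plane section. Thus an
invariant curve of degree at most $15$ on $S$ is cut out by a surface of degree
at most $3$. That surface is unique and hence invariant, contrary to
Lemma~\ref{lemma:simple-basic}(i).

The stabilizer of a point of $S$ embeds in $\SL_2(\CC)$. Every non-cyclic
subgroup of $G_{168}$ either is $\mumu_7\rtimes\mumu_3$ or has several
involutions, so this stabilizer is cyclic. Therefore $4d=S\cdot C$ is a sum of
terms equal to $24$, $42$, $56$, $84$ or $168$. Since $4d\leqslant60$, we get
$4d\in\{24,48,56\}$.
\end{proof}

\begin{lemma}
\label{lemma:360-curves}
Let $C$ be a $G_{360}$-irreducible curve of degree $d\leqslant15$. Then $d$ is
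divisible by $3$. If $d\leqslant11$, then $C$ is a union of six disjoint lines.
Two distinct $G_{360}$-irreducible curves of degree $6$ are disjoint.
\end{lemma}

\begin{proof}
The curve $C$ has $1$, $6$, $10$ or $15$ components. Ten components would be
lines, contrary to Lemma~\ref{lemma:simple-basic}(iii). So $d$ is divisible by
$3$, where we use Lemma~\ref{lemma:irreducible}(iii) if $C$ is irreducible.

Suppose that $C$ is irreducible and $d\leqslant11$. The stabilizers of points on
its normalization have order at most $5$. So the Riemann--Hurwitz formula gives
$$
2g-2\geqslant360\big(1-\tfrac12-\tfrac14-\tfrac15\big)=18.
$$
Then $d=9$ by Castelnuovo's bound. A quadric containing $C$ would be unique and
invariant, so $I_2(C)=0$. Now Lemma~\ref{lemma:irreducible}(iv) gives
$g\leqslant8$, a contradiction. Thus for $d\leqslant11$ the curve $C$ consists
of six lines.

Let $\ell$ be one of them. Its stabilizer $\Alt_5$ has no fixed points, so it
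acts faithfully on $\ell$, with orbits of length at least $12$. The other lines
of $C$, or the lines of another such curve, cut out on $\ell$ an invariant set
of at most six points. This set must be empty.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{proposition:groups} for $G_{168}$ and
$G_{360}$]
Assertion (i) follows from Lemma~\ref{lemma:simple-basic}(iv), and assertion
(ii) for $G_{360}$ is part of Lemma~\ref{lemma:360-curves}.

Let $C$ be a $G_{168}$-irreducible curve of degree at most $11$. It has degree
$6$ by Lemma~\ref{lemma:168-curves}. It is irreducible, since there are no
proper subgroups of index less than $7$. A quadric containing it would be unique
and invariant, so $I_2(C)=0$. Its arithmetic genus is at most $4$, so it is
smooth by (i). Finally, $g=3$ by Lemma~\ref{lemma:irreducible}(i) and~(ii).

To prove (iii), suppose that \eqref{equation:forbidden} holds. If
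$\Gamma=G_{360}$, then $d\in\{12,15\}$ by Lemma~\ref{lemma:360-curves}. The
group acts trivially on $I_4(C)$, whose dimension is less than $5$. So
$I_4(C)=0$ by Lemma~\ref{lemma:simple-basic}(ii). Hence $\dim I_5(C)$ is $9$ or
$6$, contrary to \eqref{equation:odd}.

If $\Gamma=G_{168}$, then $d$ is even by Lemma~\ref{lemma:168-curves}, and
$\dim I_5(C)$ is even by \eqref{equation:odd}. So $\dim I_4(C)$ is $1$ or $3$.
By Lemma~\ref{lemma:simple-basic}(ii), the space $I_4(C)$ is spanned by the
equation of $S$. This contradicts Lemma~\ref{lemma:168-curves}.
\end{proof}

\section{Three Cremona transformations}
\label{section:Cremona}

Let $C$ be a special curve. We refer to the cases (a), (b), (c) of
Definition~\ref{definition:special}. Let $X$ be the blow up of $C$, and let $E$
be the exceptional divisor. Then $-K_X\sim4H-E$. If $C$ has degree $d$, then
$H^2\cdot E=0$, $H\cdot E^2=-d$ and $E^3=2\chi(\OO_C)-4d$. In particular,
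$-K_X^3=8$ in case (b) and $-K_X^3=4$ in case~(c).

\begin{lemma}
\label{lemma:free}
In case \textup{(a)}, the system $|3H-E|$ is free and $\dim I_3(C)=4$. In cases
\textup{(b)} and \textup{(c)}, the system $|-K_X|$ is free, and $\dim I_4(C)$
is $7$ and $5$, respectively. In all cases $\dim I_3(C)\leqslant4$.
\end{lemma}

\begin{proof}
In case (a), we have $h^0(\OO_C(2))=10$ and $I_2(C)=0$, so $H^1(\II_C(2))=0$.
Also $H^1(\OO_C(1))=0$. So $\II_C(3)$ is globally generated, and
$\dim I_3(C)=20-16=4$. In case (b), we have $h^0(\OO_C(3))=20$, $I_3(C)=0$ and
$H^1(\OO_C(2))=0$. In the same way $\II_C(4)$ is globally generated, and
$\dim I_4(C)=35-28=7$.

In case (c), we have $\dim I_4(C)\geqslant35-30=5$. There are no invariant
surfaces of degree at most $4$, so the mobile part of $|-K_X|$ has class
$4H-jE$ with $j\geqslant1$. Since $0\leqslant H\cdot(4H-jE)^2=16-6j^2$, we have
$j=1$. So two general members of $|-K_X|$ intersect in an effective cycle $T$
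with $H\cdot T=10$ and $-K_X\cdot T=4$.

Let $B$ be an irreducible base curve of $|-K_X|$. Its orbit is contained in $T$.
If $B\subset E$, then $-K_X\cdot B>0$, because $-K_X$ has bidegree $(1,3)$ on
each of the six components $\PP^1\times\PP^1$ of $E$. If $B\not\subset E$, then
by Lemma~\ref{lemma:360-curves} its orbit comes from six lines disjoint from
$C$, and $-K_X\cdot B=4$. Hence $-K_X$ is nef. In both cases the orbit of $B$
has at least six components, which contradicts $-K_X\cdot T=4$.

So there are no base curves. There are at most $-K_X^3=4$ base points, and
hence none by Proposition~\ref{proposition:groups}(i). Riemann--Roch and
Kawamata--Viehweg vanishing now give $h^0(-K_X)=\frac12(-K_X^3)+3=5$. Finally,
multiplication by a linear form maps $I_3(C)$ onto a proper subspace of
$I_4(C)$, so $\dim I_3(C)\leqslant4$.
\end{proof}

For the rest of this section, let $G\subset\PGL_4(\CC)$ be a finite group that
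contains $\Gamma$ and preserves $C$.

\begin{lemma}
\label{lemma:overgroups}
In cases \textup{(a)} and \textup{(c)}, one has $G=\Gamma$. In case
\textup{(b)}, the group $G$ normalizes $\HH$.
\end{lemma}

\begin{proof}
In cases (a) and (b), the group $G$ acts faithfully on $C$. The Hurwitz bound
gives $G=\Gamma$ in case (a), and $[G:\Gamma]\leqslant4$ in case (b). The group
$G_{80}$ is generated by elements of order $5$, so it acts trivially on
$G/G_{80}$. Hence it is normal in $G$, and so is its characteristic subgroup
$\HH$.

In case (c), suppose that a non-trivial $g\in G$ preserves each of the six
lines. Since it preserves three skew lines, it has the form $1\otimes g'$ for
some decomposition $V=\CC^2\otimes\CC^2$. So its fixed locus is a pair of skew
lines, and every other $g$-invariant line meets both of them. As the components
of $C$ are disjoint, we obtain a line that meets $C$ in six points. This is
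impossible, because $C$ is cut out by quartics.

Thus $\Alt_6\subset G\subset\Sym_6$. If $G=\Sym_6$, then the stabilizer $\Sym_5$
of a line acts faithfully on it, since its subgroup $\Alt_5$ does. But $\Sym_5$
is not a subgroup of $\PGL_2(\CC)$.
\end{proof}

In cases (b) and (c), let $X\to W\to Y$ be the Stein factorization of the
morphism given by $|-K_X|$. Then $X\to W$ is birational, and $Y$ is a
non-degenerate threefold in $\PP^6$ or $\PP^4$, respectively.

\begin{lemma}
\label{lemma:involution}
In cases \textup{(b)} and \textup{(c)}, the threefold $W$ has an involution
$\iota$ that normalizes $G$ and is not induced by a projective transformation of
$\PP^3$ preserving $C$.
\end{lemma}

\begin{proof}
An involution in $\PGL_4(\CC)$ cannot commute with the primitive group $G$,
since its fixed locus would be invariant. So any involution of $W$ that commutes
with $G$ will do.

The degree of $Y$ is at least $4$ in case (b) and at least $2$ in case (c). So
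$W\to Y$ has degree $1$ or $2$. If the degree is $2$, we take the covering
involution. Assume that it is $1$. Then $W$ is the normalization of $Y$, and
$\deg Y=-K_X^3$.

In case (c), the group $G=\Alt_6$ has no invariants in the five-dimensional
space $I_4(C)$. So we can identify $G$ with the group of even permutations of
$x_1,\ldots,x_6$, and $\PP^4$ with the hyperplane $\sum x_i=0$. The equation of
the quartic $Y$ is $\Alt_6$-invariant, and all $\Alt_6$-invariant polynomials of
degree less than $15$ are symmetric. So a transposition preserves $Y$, and
induces an involution $\iota$ of $W$ with $\langle G,\iota\rangle\cong\Sym_6$.
By Lemma~\ref{lemma:overgroups}, it is not induced by a projective
transformation preserving $C$.

In case (b), the group $\mumu_5$ acts irreducibly on the character group of
$\HH$. The space $I_4(C)$ has dimension $7$, and its $\HH$-invariant part has
dimension at most $5$. So it has a basis $u,v,x_1,\ldots,x_5$, where $u$ and $v$
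are $\HH$-invariant and the $x_i$ are eigenvectors whose characters $\chi_i$
form a $\mumu_5$-orbit. The $\chi_i$ generate the character group, so the only
relation among them is $\chi_1\cdots\chi_5=1$. Hence the fifteen characters
$\chi_i$ and $\chi_i\chi_j$ with $i<j$ are non-trivial and distinct. It follows
that a quadratic form in $u,v,x_1,\ldots,x_5$ that is an eigenvector with
non-trivial character is a multiple of $x_ix_j$ or has the form
$x_i(\lambda u+\lambda'v)$.

No reducible quadric contains $Y$. So every quadric containing $Y$ is given by
an $\HH$-invariant form $\sum a_ix_i^2+q(u,v)$, in which not all $a_i$ vanish.
By Riemann--Roch and Kawamata--Viehweg vanishing, $h^0(-2K_X)=25$. So there are
at least $28-25=3$ independent such forms. After renumbering the $x_i$, we can
choose three of them as
$$
x_i^2-b_ix_4^2-c_ix_5^2-q_i(u,v),\qquad i=1,2,3.
$$
They define a threefold of degree $8$, which must be $Y$. Therefore
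$(u,v,x)\mapsto(-u,-v,x)$ is an involution of $Y$. It commutes with $G$, because
$G$ normalizes $\HH$, and it lifts to $W$.
\end{proof}

\begin{proposition}
\label{proposition:untwisting}
Let $\MM$ be a $G$-invariant mobile linear system of degree $n$ on $\PP^3$, and
suppose that $m=\mult_C(\MM)>n/4$. Then there is $\tau\in\Bir^G(\PP^3)$ such
that the degree of $\tau(\MM)$ is at most $3n-8m$, and so is less than $n$.
\end{proposition}

\begin{proof}
The proper transform of $\MM$ on $X$ is
$$
\MM_X\sim nH-mE\sim-mK_X-(4m-n)H.
$$

In case (a), we have $H\cdot(3H-E)^2=3$ and $E\cdot(3H-E)^2=8$. So
$(3H-E)^3=1$, and the cubics through $C$ define a birational map
$\tau\colon\PP^3\dashrightarrow\PP^3$. The degree of $\tau(\MM)$ is
$\MM_X\cdot(3H-E)^2=3n-8m$. The odd representation $I_3(C)$ is one of the two
irreducible four-dimensional representations of $\SL_2(\FF_7)$, and these differ
by an outer automorphism. So, for a suitable basis of $I_3(C)$, the map $\tau$
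normalizes $G=G_{168}$.

Consider cases (b) and (c). A curve $B$ contracted by $X\to W$ has
$K_X\cdot B=0$. It is not a fibre of $E\to C$, so $H\cdot B>0$ and
$\MM_X\cdot B<0$. Thus $B$ is a base curve of $\MM_X$, and $X\to W$ is small. So
the involution of Lemma~\ref{lemma:involution} gives a birational involution
$\iota$ of $X$ that is an isomorphism in codimension one. Let
$\tau\in\Bir^G(\PP^3)$ be the induced map.

The involution $\iota$ acts on $\Pic(X)^G=\ZZ H\oplus\ZZ E$ and fixes $K_X$.
This action is non-trivial, since otherwise $\tau$ would be a projective
transformation preserving $C$. Hence $\iota$ acts as $-1$ on
$\Pic(X)^G/\ZZ K_X\cong\ZZ$, which means that
$$
\iota^*H\sim-H-kK_X
$$
for some integer $k$. We have $k\geqslant1$, because $H+\iota^*H$ is effective
and non-zero. The degree of $\tau(\MM)$ is therefore
$$
H^2\cdot\iota^*\MM_X=4m-(4m-n)(4k-1)\leqslant3n-8m.\qedhere
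$$
\end{proof}

\section{Birational rigidity}
\label{section:rigidity}

We use two standard tools. The first is the equivariant Noether--Fano
inequality.

\begin{theorem}[{\cite[Theorem~3.3.1]{CS16}}]
\label{theorem:NF}
Let $G\subset\PGL_4(\CC)$ be a finite group. Suppose that every $G$-invariant
mobile linear system on $\PP^3$ is taken by some element of $\Bir^G(\PP^3)$ to a
system $\MM$, say of degree $n$, for which $(\PP^3,\frac4n\MM)$ is canonical.
Then $\PP^3$ is $G$-birationally rigid.
\end{theorem}

The second consists of two local inequalities. Part (i) is the
$4n^2$-inequality, which goes back to Iskovskikh, Manin and Pukhlikov.

\begin{theorem}[{\cite[Corollary~3.4 and Theorem~3.1]{Co}}]
\label{theorem:Corti}
Let $M_1$ and $M_2$ be general members of a mobile linear system $\MM$ on a
smooth threefold, and let $\lambda$ be a positive rational number.
\begin{itemize}
\item[(i)] If a point $P$ is a centre of non-canonical singularities of
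$\lambda\MM$, then $\mult_P(M_1\cdot M_2)>4/\lambda^2$.
\item[(ii)] If $\lambda\MM$ is not Kawamata log terminal at a general point of
an irreducible curve, then this curve occurs in $M_1\cdot M_2$ with coefficient
at least $4/\lambda^2$.
\end{itemize}
\end{theorem}

Let $G\subset\PGL_4(\CC)$ be a finite group containing one of the four groups
$\Gamma$. Let $\MM$ be a $G$-invariant mobile linear system of degree $n$ on
$\PP^3$, with general members $M_1$ and $M_2$. We state two propositions, deduce
the main theorem from them, and then prove them.

\begin{proposition}
\label{proposition:points}
No point is a centre of non-canonical singularities of $(\PP^3,\frac4n\MM)$.
\end{proposition}

\begin{proposition}
\label{proposition:curves}
If $C$ is a $G$-irreducible curve with $\mult_C(\MM)>n/4$, then $C$ is special.
\end{proposition}

\begin{proof}[Proof of Theorem~\ref{theorem:main}]
Lemma~\ref{lemma:non-primitive} and Corollary~\ref{corollary:A5-S5} give one
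implication. For the other, Theorem~\ref{theorem:Blichfeldt} lets us assume that
$G$ contains one of the groups $\Gamma$. By Theorem~\ref{theorem:NF}, it is
enough to show that $(\PP^3,\frac4n\MM)$ is canonical whenever $\MM$ has the
smallest degree in its $\Bir^G(\PP^3)$-orbit.

Suppose that it is not. By Proposition~\ref{proposition:points}, a non-canonical
centre is a curve. The multiplicity of $\MM$ along it then exceeds $n/4$. By
Proposition~\ref{proposition:curves}, the $G$-orbit of this curve is special.
Now Proposition~\ref{proposition:untwisting} lowers the degree of $\MM$, a
contradiction.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{proposition:points}]
Suppose that such a point exists, and let $\Sigma$ be its $\Gamma$-orbit. By
Theorem~\ref{theorem:Corti}(i), the cycle $M_1\cdot M_2$ has multiplicity
greater than $n^2/4$ at every point of $\Sigma$. Let $\Sigma'\subset\Sigma$ be a
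subset such that $I_r(\Sigma')$ has finitely many base points. Intersecting
$M_1\cdot M_2$ with a general member of $I_r(\Sigma')$, we get
$rn^2>|\Sigma'|n^2/4$, that is,
\begin{equation}
\label{equation:4r}
|\Sigma'|<4r.
\end{equation}

If $\dim I_3(\Sigma)\leqslant4$, then $\Sigma$ contains a set $\Sigma'$ of $16$
points that impose independent conditions on cubics. Then
$H^1(\II_{\Sigma'}(3))=0$, so $\Sigma'$ is cut out by quartics. This contradicts
\eqref{equation:4r}.

Thus $\dim I_3(\Sigma)\geqslant5$. A fixed part of this system would be an
invariant plane, so there is none. A base curve would contain a
$\Gamma$-irreducible curve $B$ of degree at most $9$. But every such curve has
$\dim I_3(B)\leqslant4$, by Proposition~\ref{proposition:groups}(ii) and
Lemma~\ref{lemma:free}. So the base locus is finite, and $|\Sigma|<12$ by
\eqref{equation:4r}. By Proposition~\ref{proposition:groups}(i), we have
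$|\Sigma|=8$.

Now $\dim I_2(\Sigma)\geqslant2$, and again there is no fixed part. A base curve
would contain a $\Gamma$-irreducible curve $B$ of degree at most $4$ lying on
two independent quadrics. Then $\dim I_3(B)>4$, which we have just seen to be
impossible. So \eqref{equation:4r} applies with $r=2$ and gives $8<8$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{proposition:curves}]
Put $d=\deg C$ and $m=\mult_C(\MM)$. The cycle $M_1\cdot M_2$ has degree $n^2$,
so $dm^2\leqslant n^2$ and $d\leqslant15$. Any line that meets $C$ in four
points lies in the base locus of $\MM$. Since $\MM$ is mobile, $C$ is not of
quadric type.

Suppose that $d\leqslant11$. By Proposition~\ref{proposition:groups}(ii), every
$\Gamma$-irreducible curve contained in $C$ is special. Special curves have
degree at least $6$, so $C$ itself is special.

Suppose now that $d\geqslant12$. We will show that \eqref{equation:forbidden}
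holds, contrary to Proposition~\ref{proposition:groups}(iii).

Let $\Pi$ be a general plane. The restriction of $\MM$ to $\Pi$ is mobile, and
has multiplicity at least $m$ at the $d$ points of $\Omega=C\cap\Pi$. As
$dm>3n$, no cubic curve in $\Pi$ contains $\Omega$. Hence $I_3(C)=0$, and
$I_4(C)$ embeds in the space of plane quartics through $\Omega$. The set
$\Omega$ imposes $10$ conditions on plane cubics. Its Hilbert function increases
strictly until it reaches $d$, so it imposes at least $11$ conditions on plane
quartics. Thus $\dim I_4(C)\leqslant15-11=4$.

Let $\lambda$ be the log canonical threshold of $\MM$ at general points of $C$.
It is the same for all components, and $\lambda\leqslant2/m<8/n$. Let
$\mathcal{J}$ be the multiplier ideal of $\lambda\MM$, defined using the base
ideal of $\MM$. It is $G$-invariant. By the choice of $\lambda$, it agrees with
$\II_C$ at general points of $C$.

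By Theorem~\ref{theorem:Corti}(ii), every irreducible curve on which
$\mathcal{J}$ vanishes occurs in $M_1\cdot M_2$ with coefficient greater than
$n^2/16$. So these curves have total degree at most $15$, and those not in $C$
have total degree at most $3$. By Proposition~\ref{proposition:groups}(ii),
there are no invariant curves of degree at most $3$. Hence $\II_C/\mathcal{J}$
has finite support.

Since $\lambda n<8$, the Nadel vanishing theorem \cite[Theorem~9.4.8]{La} gives
$H^i(\mathcal{J}(k))=0$ for all $i>0$ and $k\geqslant4$. The same then holds for
$\II_C(k)$, so that
$$
\dim I_k(C)=\binom{k+3}{3}-dk-\chi(\OO_C)\qquad\text{for }k\geqslant4.
$$
Therefore $\dim I_5(C)-\dim I_4(C)=21-d$, which completes the proof.
\end{proof}

\end{document}
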